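\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[enableskew,vcentermath]{youngtab}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\lm}{\lambda/\mu}
\newcommand{\ab}{\alpha/\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Equal Multiplicity Free Skew Characters]{A Short Proof Of The Classification Of Equal Multiplicity Free Skew Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Gutschwager: apart from translations and rotations, the only equalities between multiplicity free skew characters come from conjugating a skew diagram whose outer partition is a staircase. The proof is a single induction on the number of boxes. We also show that the conclusion holds, with or without multiplicities, whenever both inner partitions are rectangles.
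\end{abstract}
\maketitle

\section{Introduction}
Different skew diagrams $\lm$ and $\ab$ can have the same skew character. Translating or rotating a component never changes the character. Less obvious equalities were constructed in \cite{RSW} and \cite{MW}, among them $[\lm]=[\lambda/\mu']$ for a staircase $\lambda=(l,l-1,\ldots,1)$ \cite[Corollary 7.32]{RSW}. Necessary conditions for equality can be found in \cite{RSW}, \cite{MN} and \cite{HL}.

The multiplicity free skew characters were determined in \cite{TY} and \cite{Gut}. In \cite{Eq} Gutschwager proved that among them the staircases account for all nontrivial equalities. His proof, the only one known to us, sorts the diagrams by the number of different parts of $\lambda$ and by the shape of $\mu$. It then compares the resulting families pairwise, in three theorems with nested subcases and six further lemmas.

We replace this comparison by one induction. What makes this possible is a necessary condition which appears to be new: if a skew diagram is cut into maximal rectangles of identical columns, then its character determines the sizes of these rectangles (Lemma~\ref{Le:blocks}). This is nearly all that is lost when a box is removed from every column. The only ambiguity that needs another idea is the exchange of two partitions glued along one box, and Pieri's rule settles it.

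Several ideas are taken from earlier work. Removing a box from every column goes back to \cite[Section 8]{RSW}, see also \cite{MN}. It is combined with unique factorization in \cite{Eq}, and the use of Pieri's rule in Lemma~\ref{Le:swap} follows the treatment of staircases there. Lemma~\ref{Le:irr} is due to Reiner, Shaw and van Willigenburg, and we include a short proof. No result of \cite{Eq} is used. Beyond textbook facts we quote only Theorem~\ref{Sa:mf}, which is part of the classification that \cite{Eq} also starts from.

\section{Notation and Symmetries}
We keep the notation of \cite{Eq} and refer to \cite[Chapter I]{Mac} for symmetric functions. A partition $\lambda$ has length $l(\lambda)$ and conjugate $\lambda'$, and $dp(\lambda)$ is the number of its different positive parts. Partitions are added row by row. The empty partition counts as a rectangle and as a staircase. Braces denote multisets.

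The \emph{parts} and \emph{heights} of a skew diagram $\A$ are the lengths of its rows and columns, and $\A^\circ$ is its rotation by $180^\circ$. If $\A$ is the union of two nonempty diagrams $\A_1,\A_2$ without a common row or column, then $\A$ \emph{decays} and we write $\A=\A_1\otimes\A_2$. Otherwise $\A$ is \emph{connected}.

Let $k=\lambda_1$ and $l=l(\lambda)$. The diagram $\lm$ is \emph{basic} if it meets each of the first $l$ rows and each of the first $k$ columns. Deleting empty rows and columns turns any skew diagram into its \emph{basic form}. A basic diagram is connected if and only if $\mu_i<\lambda_{i+1}$ for all $i<l$. Its two \emph{complements} are $\mu$ and $(k-\lambda_l,\ldots,k-\lambda_1)$, and rotation exchanges them.

Suppose that $\mu=(a^b)$ is a nonempty rectangle. If $\lambda$ contains the box $(b+1,a+1)$, then $\lm$ is connected. If not, $\lm$ consists of a partition to the right of $\mu$ and a partition below $\mu$, and these have no common row or column.

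We identify the skew character $[\lm]=\sum_\nu c(\lambda;\mu,\nu)[\nu]$ with the skew Schur function $s_{\lm}(x_1,x_2,\ldots)$, the generating function of the semistandard tableaux of shape $\lm$. It is \emph{multiplicity free} if all $c(\lambda;\mu,\nu)\le1$. Only partitions $\nu\subseteq\lambda$ occur in it. By Pieri's rule, $[\lambda/(a)]$ is the sum of all $[\nu]$ for which $\lambda/\nu$ consists of $a$ boxes in different columns. A diagram has the same character as its basic form, and
\[ s_{\A^\circ}=s_\A,\qquad s_{\A'}=\omega s_\A,\qquad s_{\A_1\otimes\A_2}=s_{\A_1}s_{\A_2}. \]
Here $\omega$ is the usual involution of the polynomial ring $\Lambda=\mathbb{Q}[p_1,p_2,\ldots]$ in the power sums. In particular an equality of skew characters may be conjugated.

The Murnaghan--Nakayama rule states that
\begin{equation}\label{eq:MN}
 r\,\frac{\partial}{\partial p_r}\,s_{\lm}=\sum_\theta(-1)^{\operatorname{leg}(\lambda/\theta)}s_{\theta/\mu}.
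\end{equation}
There is one term for each box of $\lambda$ with hook length $r$, the partition $\theta$ arises by removing the corresponding rim hook, and $s_{\theta/\mu}=0$ unless $\mu\subseteq\theta$.

From the classification of the multiplicity free skew characters we need the following.

\begin{Sa}[{\cite[Theorem 1]{TY}, \cite{Gut}}]\label{Sa:mf}
Let $\lm$ be basic and $[\lm]$ multiplicity free.
\begin{enumerate}
\item One of the two complements of $\lm$ is a rectangle.
\item If $\mu=(a^b)$ is nonempty and $dp(\lambda)\ge4$, then one of the numbers $a$, $b$, $\lambda_1-a$, $l(\lambda)-b$ equals $1$.
\end{enumerate}
\end{Sa}

\section{Equality of skew characters}
\subsection{Notation and Preliminaries}
Let $\hat\A$ be obtained from $\A$ by removing the bottom box of every column, and $\tilde\A$ by removing the last box of every row. For a basic diagram $\A=\lm$ we have $\hat\A=(\lambda_2,\lambda_3,\ldots)/\mu$. Removing the top box of every column gives a translate of $\hat\A$. So $\A\mapsto\hat\A$ commutes with rotation, up to translation.

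\begin{Def}
A \emph{column block} of $\A$ is a maximal set of nonempty columns which all occupy the same rows. It is a rectangle, and its \emph{size} is the pair of its height and width. \emph{Row blocks} are defined by conjugation.
\end{Def}

\begin{Le}\label{Le:blocks}
Let $\A$ and $\B$ be skew diagrams with $[\A]=[\B]$.

Then $[\hat\A]=[\hat\B]$ and $[\tilde\A]=[\tilde\B]$. Moreover $\A$ and $\B$ have equally many column blocks of each size, and equally many row blocks of each size. In particular they have the same parts and the same heights.
\end{Le}
\begin{proof}
By conjugation it suffices to treat columns. Let $\A$ have $k$ nonempty columns. A tableau has at most one entry $1$ in each column, and this entry is in the top box. Hence
\begin{equation}\label{eq:top}
 s_\A=x_1^k\,s_{\hat\A}(x_2,x_3,\ldots)+\text{terms of lower degree in }x_1,
\end{equation}
which gives $[\hat\A]=[\hat\B]$.

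Now consider the tableaux with as many entries from $\{1,2\}$ as possible. Each of the, say, $c$ columns of height at least $2$ begins with $1,2$, and each column of height $1$ contains $1$ or $2$. A box immediately to the left of a column block of height $1$ is the top box of a taller column, so it contains $1$. A box immediately to its right is the bottom box of a taller column, so it contains at least $2$. These blocks can therefore be filled independently with weakly increasing words in $1$ and $2$. So the part of $s_\A$ of highest total degree in $x_1,x_2$ is
\[ (x_1x_2)^c\;s_{\hat{\hat\A}}(x_3,x_4,\ldots)\prod_w\frac{x_1^{w+1}-x_2^{w+1}}{x_1-x_2}, \]
where $w$ runs over the widths of the column blocks of height $1$.

Thus $[\A]$ determines the polynomial $\prod_w(1+q+\cdots+q^w)$. The largest $w+1$ is the largest order of a root of unity at which it vanishes. Dividing by the corresponding factor and repeating, we recover all the $w$. For $h\ge2$ the column blocks of height $h$ in $\A$ correspond to those of height $h-1$ in $\hat\A$, so induction on $h$ finishes the proof.
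\end{proof}

By \eqref{eq:top} the multiplicity of $[\nu_2,\nu_3,\ldots]$ in $[\hat\A]$ is that of $[k,\nu_2,\nu_3,\ldots]$ in $[\A]$. So if $[\A]$ is multiplicity free, then so is $[\hat\A]$.

\begin{Le}[{\cite[Section 6]{RSW}}]\label{Le:irr}
Let $\A$ be nonempty and connected.

Then $s_\A$ is irreducible in $\Lambda$.
\end{Le}
\begin{proof}
For $0\ne F\in\Lambda$ put $d(F)=\deg_{x_1}F+\deg_{x_1}\omega F$, so that $d(FG)=d(F)+d(G)$. If $s_\nu$ occurs in $F$, then $d(F)\ge\nu_1+l(\nu)$. This follows from \eqref{eq:top}, since the $s_{\hat\nu}$ with a given $\nu_1$ are linearly independent.

Let $\A=\lm$ be basic and $N=\lambda_1+l(\lambda)-1$, so $d(s_\A)=N+1$. For $r=N$ the sum \eqref{eq:MN} has the single term $\theta=(\lambda_2-1,\ldots,\lambda_l-1)$, and $\mu\subseteq\theta$ because $\A$ is connected. So $s_\A$ involves $p_N$. If $s_\A=FG$, then one factor, say $F$, involves $p_N$. By \eqref{eq:MN} it contains an $s_\nu$ such that $\nu$ has a hook of length $N$. Hence $d(F)\ge N+1$, so $d(G)=0$ and $G$ is constant.
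\end{proof}

By unique factorization, two diagrams with the same character have equally many components. If all their components are partitions, then these partitions agree up to order.

\subsection{Proofs}
The induction passes from $\A$ to $\hat\A$ or $\tilde\A$. The first two lemmas give the induction step when one of these is connected, and the next two deal with the case that both decay. Throughout, $\A=\lm$ and $\B=\ab$ are basic. If $[\A]=[\B]$, then by Lemma~\ref{Le:blocks} they have the same number $l$ of rows and the same number $k$ of columns.

\begin{Le}\label{Le:same}
Let $\A,\B$ be connected with $[\A]=[\B]$ and $l\ge2$, and let each of them have a rectangular complement. Suppose that $\hat\A$ is connected and equals $\hat\B$ up to translation or rotation.

Then $\B=\A$ or $\B=\A^\circ$.
\end{Le}
\begin{proof}
After rotating $\B$ if necessary, $\hat\B$ is a translate of $\hat\A$. As $\A$ and $\hat\A$ are connected, the columns of height $1$ in $\A$ form a block of $u\ge0$ boxes at the right end of the first row and a block of $v\ge0$ boxes at the left end of the last row. Deleting them leaves a diagram $\Cc$ with $l$ rows, which is determined by $\hat\A$. So $\B$ is also obtained by attaching two such blocks to $\Cc$. By Lemma~\ref{Le:blocks} their widths are $u$ and $v$ in some order.

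Suppose that $\B\ne\A$. Then the widths are exchanged, and by the symmetry between $\A$ and $\B$ we may assume $u>v$. It suffices to show that the complements $\sigma$ (upper left) and $\tau$ (lower right) of $\Cc$ are equal, for then $\B=\A^\circ$.

Let $r$ and $s$ be the lengths of the first and last row of $\Cc$. Comparing the parts of $\A$ and $\B$ gives $\{r+u,s+v\}=\{r+v,s+u\}$, so $r=s$. Hence $\sigma_1=\tau_1=:a$, and we may assume $a>0$. Since $\Cc$ has no column of height $1$, both $\sigma$ and $\tau$ have at most $l-2$ rows. The complements of $\A$ are $\sigma+(v^{l-1})$ and $\tau+(u^{l-1})$. The second is not a rectangle, so the first is. This forces $v=0$ and $\sigma=(a^b)$ for some $b$. In the same way $\B$ gives $\tau=(a^c)$ for some $c$.

The top and bottom row blocks of $\Cc$ are distinct, have width $r$, and have heights $y=\min(b,l-c)$ and $z=\min(c,l-b)$. Attaching $u$ boxes takes one row out of the top block in $\A$, and one row out of the bottom block in $\B$. Comparing the row blocks of width $r$ gives $\{y-1,z\}=\{y,z-1\}$. So $b-c=y-z=0$.
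\end{proof}

\begin{Le}\label{Le:stair}
Let $\A,\B$ be connected with $[\A]=[\B]$, and let $\mu,\beta$ be rectangles. Suppose that $\hat\A$ and $\hat\B$ are connected with basic forms $\sigma/(a^b)$ and $\sigma/(b^a)$, where $\sigma$ is a staircase and $a\ne b$ are positive.

Then $\lambda=\alpha$ is a staircase and $\beta=\mu'$.
\end{Le}
\begin{proof}
The diagram $\hat\A=(\lambda_2,\ldots,\lambda_l)/\mu$ has $l-1$ nonempty rows and is not a translate of a partition. So $\mu$ has fewer than $l-1$ rows and $\hat\A$ is already basic. The same holds for $\hat\B$. Hence $\mu=(a^b)$, $\beta=(b^a)$ and $\lambda=\alpha=(k,l-1,\ldots,1)$.

The parts of $(l,l-1,\ldots,1)/(a^b)$ are the numbers $1,\ldots,l-a$ and $1,\ldots,l-b$, with one copy of $1,\ldots,l-a-b$ left out. This multiset is symmetric in $a$ and $b$. We obtain the parts of $\A$ from it by changing one $l-a$ into $k-a$, and the parts of $\B$ by changing one $l-b$ into $k-b$. So $\{k-a,l-b\}=\{k-b,l-a\}$, and $a\ne b$ gives $k=l$.
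\end{proof}

\begin{Def}
Let $\gamma$ and $\delta$ be partitions, each with at least two rows and two columns, such that the last row of $\gamma$ and the last column of $\delta$ are single boxes. Identifying these two boxes gives the skew diagram
\[ \gamma*\delta=(\gamma_1+a,\ldots,\gamma_b+a,\delta_1,\delta_2,\ldots)/(a^b),\qquad a=\delta_1-1,\quad b=l(\gamma)-1. \]
Whenever we write $\gamma*\delta$, these conditions are understood. We also put $g(\gamma)=\gamma_1-\gamma_2$.
\end{Def}

For example $(3,1)*(3,2,1)=$ {\tiny$\young(::\hfil\hfil\hfil,\hfil\hfil\bullet,\hfil\hfil,\hfil)$}, with the common box marked. The conjugate of $\gamma*\delta$ is $\delta'*\gamma'$. For $\A=\gamma*\delta$ we have $\hat\A=\hat\gamma\otimes\hat\delta$ and $\tilde\A=\tilde\gamma\otimes\tilde\delta$.

\begin{Le}\label{Le:glue}
Let $[\gamma*\delta]=[\xi*\zeta]$.

Then $g(\xi)=g(\gamma)$ and $g(\xi')=g(\gamma')$, and $(\xi,\zeta)$ is $(\gamma,\delta)$ or $(\delta,\gamma)$.
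\end{Le}
\begin{proof}
Lemmas~\ref{Le:blocks} and~\ref{Le:irr} give $\{\hat\xi,\hat\zeta\}=\{\hat\gamma,\hat\delta\}$ and $\{\tilde\xi,\tilde\zeta\}=\{\tilde\gamma,\tilde\delta\}$. We apply $g$ to the second equation, noting that $g(\tilde\theta)=g(\theta)$ if $\theta$ has at least two rows. We also compare the column blocks of height $1$ in $\gamma*\delta$ and $\xi*\zeta$. This gives
\[ \{g(\xi),g(\zeta)\}=\{g(\gamma),g(\delta)\},\qquad \{g(\xi),g(\zeta)-1\}=\{g(\gamma),g(\delta)-1\}. \]
As $g(\xi)$ cannot equal both $g(\delta)$ and $g(\delta)-1$, we get $g(\xi)=g(\gamma)$, and then $g(\zeta)=g(\delta)$. By conjugation $g(\xi')=g(\gamma')$ and $g(\zeta')=g(\delta')$.

A nonempty partition $\theta$ is determined by each of the pairs $(\hat\theta,g(\theta))$, $(\tilde\theta,g(\theta'))$ and $(\hat\theta,\tilde\theta)$. So if $(\hat\xi,\hat\zeta)=(\hat\gamma,\hat\delta)$ or $(\tilde\xi,\tilde\zeta)=(\tilde\gamma,\tilde\delta)$, then $(\xi,\zeta)=(\gamma,\delta)$. Otherwise both pairs are exchanged, and $(\xi,\zeta)=(\delta,\gamma)$.
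\end{proof}

\begin{Le}\label{Le:swap}
Let $\gamma\ne\delta$ and let $[\gamma*\delta]=[\delta*\gamma]$ be multiplicity free.

Then $\gamma$ and $\delta$ are staircases.
\end{Le}
\begin{proof}
In both $\gamma$ and $\delta$ the last row and the last column are single boxes. By Lemma~\ref{Le:glue} we have $g(\gamma)=g(\delta)$ and $g(\gamma')=g(\delta')$, so they are not both hooks. Say $\gamma$ is not a hook. Then $\gamma_1>\gamma_2>1$ and $l(\gamma)\ge3$, and the outer partitions of both diagrams have $dp(\gamma)+dp(\delta)-1\ge3+2-1=4$ different parts.

For $\gamma*\delta$ the four numbers in Theorem~\ref{Sa:mf}(2) are $\delta_1-1$, $l(\gamma)-1$, $\gamma_1$, $l(\delta)$, so $\delta_1=2$. In the same way $\delta*\gamma$ gives $l(\delta)=2$. Hence $\delta=(2,1)$, and with $m=l(\gamma)$ we have
\[ \gamma*\delta=(\gamma_1+1,\ldots,\gamma_m+1,1)/(1^{m-1}),\qquad \delta*\gamma=(\gamma_1+1,\gamma_1,\ldots,\gamma_m)/(\gamma_1-1). \]
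Suppose that $\gamma_i-\gamma_{i+1}\ge2$ for some $i$, and let $\nu$ be $\gamma$ with two boxes added to row $i+1$. By Pieri's rule $[\nu]$ occurs in $[\delta*\gamma]$. But $\nu$ is not contained in the outer partition of $\gamma*\delta$, a contradiction. So $\gamma_i-\gamma_{i+1}\le1$ for all $i$. By conjugation the same holds for $\gamma'$, so $\gamma$ is a staircase.
\end{proof}

We can now prove the main theorem of \cite{Eq}.

\begin{Sa}\label{Sa:main}
Let $\lm$ and $\ab$ be basic skew diagrams, connected or not, which have the same multiplicity free skew character.

Then, after translating or rotating components, one of the following holds:
\begin{itemize}
\item $\lm=\ab$;
\item $\lambda=\alpha=(l,l-1,\ldots,1)$ and $\beta=\mu'$, that is, $\ab=(\lm)'$.
\end{itemize}
\end{Sa}
\begin{proof}
By Theorem~\ref{Sa:mf}(1) we may rotate $\A=\lm$ and $\B=\ab$ so that $\mu$ and $\beta$ are rectangles. If one of the diagrams decays, then by Lemma~\ref{Le:irr} both decay into the same two partitions.

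For connected $\A,\B$ with rectangles $\mu,\beta$ we prove by induction on the number of boxes that
\begin{equation}\label{eq:claim}
 \B=\A,\quad\text{or}\quad\B=\A^\circ,\quad\text{or}\quad\lambda=\alpha\text{ is a staircase and }\beta=\mu'.
\end{equation}
This is clear if $l\le1$ or $k\le1$, so let $k,l\ge2$. Then $\hat\A$ and $\tilde\A$ are nonempty.

\textit{Case 1: $\hat\A$ or $\tilde\A$ is connected.} By conjugation we may assume that $\hat\A$ is connected. The character $[\hat\A]=[\hat\B]$ is multiplicity free, and $\hat\B$ is connected by Lemma~\ref{Le:irr}. The basic forms of $\hat\A$ and $\hat\B$ again have rectangular inner partitions, so they satisfy \eqref{eq:claim}. If they agree up to rotation we apply Lemma~\ref{Le:same}, and otherwise Lemma~\ref{Le:stair}.

\textit{Case 2: $\hat\A$ and $\tilde\A$ both decay.} Then $\mu=(a^b)$ is nonempty, and $\lambda$ contains the box $(b+1,a+1)$ but neither $(b+2,a+1)$ nor $(b+1,a+2)$. Let $\gamma$ consist of the boxes of $\lambda$ to the right of column $a$, and $\delta$ of those below row $b$. Since $\hat\A$ and $\tilde\A$ decay, $\hat\gamma,\hat\delta,\tilde\gamma,\tilde\delta$ are nonempty, and so $\A=\gamma*\delta$. By Lemmas~\ref{Le:blocks} and~\ref{Le:irr} the diagrams $\hat\B$ and $\tilde\B$ decay as well, so $\B$ has the same form. If $\B\ne\A$, then $\B=\delta*\gamma$ by Lemma~\ref{Le:glue}, and $\gamma,\delta$ are staircases by Lemma~\ref{Le:swap}. Then $\lambda$ is a staircase and $\B=\delta'*\gamma'=\A'$.
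\end{proof}

\subsection{An extension}
The proof of Theorem~\ref{Sa:main} is complete and does not depend on what follows. Once $\mu$ and $\beta$ are known to be rectangles, it needs multiplicity freeness only in Lemma~\ref{Le:swap}. A different argument removes the hypothesis there too.

\begin{Sa}
Let $\lm$ and $\ab$ be basic with $[\lm]=[\ab]$, and let $\mu$ and $\beta$ be rectangles.

Then the conclusion of Theorem~\ref{Sa:main} holds.
\end{Sa}
\begin{proof}
Let $[\gamma*\delta]=[\delta*\gamma]$ with $\gamma\ne\delta$. We have to show that $\gamma$ and $\delta$ are staircases. By Lemma~\ref{Le:glue} and conjugation we may assume that
\[ n-1:=g(\gamma)=g(\delta)\le g(\gamma')=g(\delta'), \]
where $n\ge2$. Put $\eps=(-1)^{n-1}$ if $g(\gamma)=g(\gamma')$, and $\eps=0$ otherwise. Let $\kappa$ and $\eta$ arise from $\gamma$ and $\delta$ by deleting the first row and the first column. Then $\kappa\ne\eta$, and by symmetry we may assume that $\kappa$ is nonempty. For a partition $\theta$ let $\theta^\to$ and $\theta^\downarrow$ be obtained by adding $n$ boxes to the first row and to the first column, respectively.

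Let $r=k+l-1-n$, where $\gamma*\delta$ has $l$ rows and $k$ columns. In its outer partition the boxes with hook length $r$ are $(2,1)$, with leg length $l-2$, and, if $\eps\ne0$, also $(1,2)$, with leg length $l-n$. Removing the corresponding rim hooks from $\gamma*\delta$ leaves the pairs of partitions $\kappa^\to,\eta$ and $\kappa,\eta^\downarrow$. So \eqref{eq:MN} reads
\[ r\,\frac{\partial}{\partial p_r}\,s_{\gamma*\delta}=(-1)^l\bigl(s_{\kappa^\to}s_\eta-\eps\,s_\kappa s_{\eta^\downarrow}\bigr). \]
Comparing this with the same formula for $\delta*\gamma$ gives
\[ s_\eta\,(s_{\kappa^\to}+\eps s_{\kappa^\downarrow})=s_\kappa\,(s_{\eta^\to}+\eps s_{\eta^\downarrow}). \]
By Lemma~\ref{Le:irr}, $s_\kappa$ is a prime which does not divide $s_\eta$. So there is a homogeneous $G\in\Lambda$ of degree $n$ with
\begin{equation}\label{eq:G}
 s_\theta\,G=s_{\theta^\to}+\eps s_{\theta^\downarrow}\qquad\text{for }\theta=\kappa\text{ and }\theta=\eta.
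\end{equation}

We use the inner product for which the Schur functions are orthonormal, and write $F^\perp$ for the adjoint of multiplication by $F$. Since $\kappa^\to/\kappa$ is a row and $\kappa^\downarrow/\kappa$ is a column, \eqref{eq:G} gives $\langle G,s_{(n)}\rangle=1$ and $\langle G,s_{(1^n)}\rangle=\eps$. The product rule $s_\kappa^\perp(FG)=\sum_\tau(s_\tau^\perp F)(s_{\kappa/\tau}^\perp G)$ (see \cite[I.5, Example 25]{Mac}) with $F=s_\kappa$ yields the following form of Reznick's identity \cite{Rez}:
\[ \norm{s_\kappa G}^2=\langle G,s_\kappa^\perp(s_\kappa G)\rangle=\sum_{\tau\subseteq\kappa}\norm{s_{\kappa/\tau}^\perp G}^2. \]
As $\kappa$ is nonempty, it follows that $1+\eps^2\ge\norm{G}^2+\norm{s_{(1)}^\perp G}^2$. Hence $G=s_{(n)}+\eps s_{(1^n)}$ and $0=s_{(1)}^\perp G=s_{(n-1)}+\eps s_{(1^{n-1})}$. This forces $n=2$, $\eps=-1$ and $G=p_2$.

Finally $p_2^\perp=2\,\partial/\partial p_2$, so \eqref{eq:G} gives $2=\norm{p_2s_\theta}^2=2+\norm{p_2^\perp s_\theta}^2$ for $\theta=\kappa,\eta$. By \eqref{eq:MN} neither $\kappa$ nor $\eta$ has a hook of length $2$, so both are staircases. Since $g$ takes the value $1$ on $\gamma,\gamma',\delta,\delta'$, also $\gamma$ and $\delta$ are staircases.
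\end{proof}

\end{document}
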